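\documentclass{article}

\title{Mal'cev's Ordinal and Free Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\ra}{\rightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frx}{F_{R}(X)}
\newcommand{\fmx}{F_{M}(X)}
\newcommand{\sus}{\Sigma(X_{+})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle
\begin{abstract}
The topology of the free topological group on a Tychonoff space $X$ is reached from the quotient topology of word reduction by a transfinite chain of further quotients. A problem going back to Mal'cev (1957) asks which ordinals occur as the length $\lambda(X)$ of this chain. We prove that the lengths are unbounded and that a proper class of ordinals is omitted. The ordinal $\mu^{+}$ occurs for every strong limit cardinal $\mu$ of countable cofinality, while no ordinal greater than $\omega$ of cofinality $\omega$ occurs. For the space of rational numbers the length is exactly $\omega_1$. For paracompact $X$, either $\lambda(X)\leq\omega+1$ or $\lambda(X)\geq\omega_1$, and a condition on the continuous pseudometrics and $G_\delta$-sets of $X$ decides between the two cases.
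\end{abstract}

The free topological group $\fmx$ is defined by a universal property, which says little about its open sets. A much more concrete topology on the free group $F(X)$ is the quotient topology with respect to reduction of words. It often has too many open sets for multiplication to be continuous, because a product of quotient maps need not be a quotient map. Mal'cev \cite{Mal} removed the surplus by transfinite recursion. Let $\T_0$ be the reduction topology, let $\T_{\alpha+1}$ be the quotient topology of $(F(X),\T_\alpha)^2$ under $(g,h)\mapsto g^{-1}h$, and take intersections at limit ordinals. The chain eventually reaches the topology of $\fmx$, and $\lambda(X)$ denotes the first ordinal at which it does. Pestov records the following problem of Mal'cev, for Tychonoff spaces, in \cite[Section 2]{P}.\\

\noindent\textbf{Problem:} Which values can $\lambda(X)$ assume?\\

The earlier results known to us only distinguish $\lambda(X)=0$ from $\lambda(X)>0$.\footnote{In the remarks following the problem in \cite{P}, the least value is called $1$. A shift of this kind affects only finite values.} Graev \cite{Graev} proved that the reduction topology is a group topology for compact $X$, and Mack, Morris and Ordman \cite{MMO} extended this to $k_\omega$-spaces. Fay, Ordman and Smith Thomas \cite{FOT} showed that it fails for $\Q$. By \cite{AOP,PY}, it fails for every metrizable space which is neither discrete nor locally compact and separable. These results leave open whether there is a bound on $\lambda(X)$, whether every ordinal occurs, and what $\lambda(\Q)$ is. We answer all three questions:
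\begin{enumerate}
\item There is no bound. If $\mu$ is a strong limit cardinal of countable cofinality, then $\lambda(X)=\mu^+$ for some paracompact space $X$ (Theorem \ref{large}).
\item Not every ordinal occurs. If $\lambda(X)$ has cofinality $\omega$, then $\lambda(X)=\omega$ (Theorem \ref{cofinality}).
\item $\lambda(\Q)=\omega_1$, and the values on $\sigma$-compact metrizable spaces are exactly $0$ and $\omega_1$ (Theorem \ref{metrizable}).
\end{enumerate}
We also characterize the paracompact spaces for which $\lambda(X)$ is countable, and show that for them $\lambda(X)\leq\omega+1$ (Theorem \ref{gap}). These results fall short of a complete list of the values. What remains open is described at the end of the paper.\\

The reduction topology also appears in Brazas's computation of the topological fundamental group of the generalized wedge of circles $\sus$ \cite{Br1}. He treats $\frx=(F(X),\T_0)$ as a quasitopological group in its own right and tests closedness one sign pattern at a time, so that suitable sets of ever longer words are closed. He also identifies $\frx$ with $\pi_1^{top}(\sus)$ when $X$ is totally path disconnected. We use this quasitopological group structure throughout. Under the identification, the kernel of the exponent sum corresponds to the infinite cyclic cover of $\sus$, whose fundamental group contains infinitely many independent copies of itself. These copies are what exclude the ordinals in 2.\\

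In section 1, we collect the properties of Mal'cev's chain and of the cyclic cover. In section 2, we prove matching upper and lower bounds and compute $\lambda(X)$ for the spaces in 1.\ and 3. In section 3, we find the ordinals which are omitted.

\section{Mal'cev's Chain of Topologies}

Throughout, $X$ is a non-empty Tychonoff space and $\N=\{1,2,\dots\}$. The identity of $F(X)$ is $e$, and $|g|$ is the length of the reduced word of $g$.

\subsection{The reduction topology and its quotients}

The space of words is the disjoint union of one copy of $X^m$ for each sign pattern $(\epsilon_1,\dots,\epsilon_m)$, $m\geq 0$. Reduction $R$ sends $(x_1,\dots,x_m)$ to $x_1^{\epsilon_1}\cdots x_m^{\epsilon_m}\in F(X)$, and $\T_0$ is the quotient topology. Inversion and translations are continuous for $\T_0$, that is, $\frx$ is a quasitopological group \cite{Br1}. The same holds for every $\T_\alpha$, and the $\T_\alpha$ decrease to the topology of $\fmx$ \cite[Section 3.1]{Br2}.\\

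The group $\fmx$ is Hausdorff, and its topology is the finest group topology on $F(X)$ for which $X\ra F(X)$ is continuous \cite{AT}. A \textbf{Markov neighborhood} is a neighborhood of $e$ in $\fmx$. Closures, limits and continuity refer to $\fmx$ unless another topology is named. As in any topological group, each Markov neighborhood $O$ has the following two properties. There are Markov neighborhoods $O_k$ with $O_1\cdots O_m\subseteq O$ for all $m$, and there is a continuous pseudometric $d$ on $X$ such that $d(x,y)<1$ implies $xy^{-1}\in O$.\\

Let $\nb_\alpha$ be the family of $\T_\alpha$-open sets containing $e$. Then $\lambda(X)\leq\alpha$ if and only if every member of $\nb_\alpha$ is a Markov neighborhood.

\begin{lemma}\label{criterion}
Let $\alpha>0$. A set $U$ is in $\T_\alpha$ if and only if for all $\delta<\alpha$ and $g\in U$ there is $V\in\nb_\delta$ with $gV^2\subseteq U$. In particular, every member of $\nb_{\delta+n}$ contains $V^{2^n}$ for some symmetric $V\in\nb_\delta$.
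\end{lemma}
\begin{proof}
If $a^{-1}b=g$ and $V\in\nb_\delta$ is symmetric, the map defining $\T_{\delta+1}$ sends $aV\times bV$ onto $VgV=g(g^{-1}Vg)V$. Since $\nb_\delta$ is invariant under conjugation, each set $VgV$ contains a set $gW^2$ with $W\in\nb_\delta$, and conversely. This describes $\T_{\delta+1}$, and $\T_\alpha=\bigcap_{\delta<\alpha}\T_{\delta+1}$.
\end{proof}

\subsection{Markov neighborhoods}

For subsets $A_1,A_2,\dots$ of $F(X)$ containing $e$, let $[A_n]$ be the union of all products $A_{\pi(1)}\cdots A_{\pi(m)}$, where $m\in\N$ and $\pi$ is a permutation of $\{1,\dots,m\}$.

\begin{definition}
A sequence $(A_n)$ of symmetric sets containing $e$ is \textbf{absorbing} if, for each $g\in F(X)$ and $x\in X$, the set $\{y\in X\mid gxy^{-1}g^{-1}\in A_n\}$ is a neighborhood of $x$ for all sufficiently large $n$.
\end{definition}

The next lemma is a form of Pestov's description of $\fmx$ by the symmetric products of Roelcke and Dierolf \cite[Theorem 2.5]{P}, \cite{RD}.

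\begin{lemma}\label{absorbing}
If $(A_n)$ is absorbing, then $[A_n]$ is a Markov neighborhood.
\end{lemma}
\begin{proof}
Call a symmetric set $B$ full if $\{y\mid gxy^{-1}g^{-1}\in B\}$ is a neighborhood of $x$ for all $g$ and $x$. Finite intersections and conjugates of full sets are full, and $[B_{2n-1}\cap B_{2n}]^2\subseteq[B_n]$. Hence the symmetric sets $[B_n]$, with all $B_n$ full, form a base at $e$ for a group topology. The map $X\ra F(X)$ is continuous for this topology, so these sets are Markov neighborhoods. Partition $\N$ into infinite sets $J_1,J_2,\dots$ and put $B_k=\bigcup_{n\in J_k}A_n$. Each $B_k$ is full and $[B_k]\subseteq[A_n]$.
\end{proof}

\subsection{The infinite cyclic cover}

Let $G_0$ be the kernel of the exponent sum $F(X)\ra\Z$. It is open in every $\T_\alpha$. For totally path disconnected $X$, it is the fundamental group of the cover of $\sus$ induced by $\sus\ra S^1$. This cover is a chain of unreduced suspensions of $X$ indexed by $\Z$, and we rearrange or collapse its links. The proof is algebraic and applies to all $X$.

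\begin{lemma}\label{coordinates}
Let $J$ be a countable set. There are endomorphisms $\pi_a$ of $G_0$, $a\in J$, such that:
\begin{enumerate}
\item Each $\pi_a:(G_0,\T_\alpha)\ra(G_0,\T_\alpha)$ is continuous, for every $\alpha$.
\item For each $g\in G_0$, we have $\pi_a(g)=e$ for all but finitely many $a$.
\item For each Markov neighborhood $O$ there are Markov neighborhoods $O_a\subseteq G_0$ with the following property. If $g_a\in O_a$ and all but finitely many $g_a$ equal $e$, then some $g\in O\cap G_0$ satisfies $\pi_a(g)=g_a$ for all $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $t\in X$ and put $b_{k,x}=t^kxt^{-k-1}$. Then $b_{k,t}=e$, and the $b_{k,x}$ with $k\in\Z$ and $x\neq t$ freely generate $G_0$. A partial function $\sigma$ from $\Z$ to $\Z$ induces an endomorphism $\sigma_*$, which sends $b_{k,x}$ to $b_{\sigma(k),x}$ if $\sigma(k)$ is defined and to $e$ otherwise. A word $x_1^{\epsilon_1}\cdots x_m^{\epsilon_m}$ of exponent sum zero equals $b_{k_1,x_1}^{\epsilon_1}\cdots b_{k_m,x_m}^{\epsilon_m}$, where the $k_i$ depend only on the sign pattern. Thus $\sigma_*$ lifts to a continuous self-map of $R^{-1}(G_0)$ and is continuous for $\T_0$. Since $G_0$ is open, Lemma \ref{criterion} and induction give continuity for every $\T_\alpha$, and so also for the topology of $\fmx$.

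Choose injections $\sigma_a:\Z\ra\Z$ with disjoint ranges, and put $\iota_a=(\sigma_a)_*$ and $\pi_a=(\sigma_a^{-1})_*$. Then 1.\ and 2.\ hold, $\pi_a\iota_a$ is the identity, and $\pi_a\iota_b$ is trivial for $a\neq b$. For 3., regard $J$ as a subset of $\N$ and choose $O'_k$ with $O'_1\cdots O'_m\subseteq O$ for all $m$. Take $O_a=\iota_a^{-1}(O'_a)$ and $g=\prod_a\iota_a(g_a)$.
\end{proof}

\section{A Computation of $\lambda(X)$}

\subsection{An upper bound}

The following pigeonhole argument is in the spirit of the Kunen--Martin boundedness theorem (see \cite{Kechris}).

\begin{proposition}\label{upper}
Let $\mu$ be an infinite cardinal and let $\mathcal{A}_1,\mathcal{A}_2,\dots$ be families of at most $\mu$ subsets of $F(X)$. Suppose that every $V\in\nb_0$ contains a member of each $\mathcal{A}_n$, and that every sequence $(A_n)$ with $A_n\in\mathcal{A}_n$ is absorbing. Then $\lambda(X)\leq\mu^+$.
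\end{proposition}
\begin{proof}
Let $U\in\nb_{\mu^+}$. Call $(A_1,\dots,A_n)$ good if for each $\alpha<\mu^+$ there is $V\in\nb_\alpha$ such that
$$VA_{\pi(1)}VA_{\pi(2)}\cdots VA_{\pi(n)}V\subseteq U\quad\text{for all permutations }\pi.$$
The empty sequence is good. Suppose $(A_1,\dots,A_n)$ is good. For $\alpha<\mu^+$, take a witness $V\in\nb_{\alpha+2}$, a set $W\in\nb_\alpha$ with $W^3\subseteq V$, and $A^\alpha\in\mathcal{A}_{n+1}$ with $A^\alpha\subseteq W$. Then $W$ satisfies the displayed condition for $(A_1,\dots,A_n,A^\alpha)$. A single set $A_{n+1}$ equals $A^\alpha$ for cofinally many $\alpha$. Since the $\nb_\alpha$ decrease, $(A_1,\dots,A_{n+1})$ is good. We obtain an absorbing sequence with $[A_n]\subseteq U$, and Lemma \ref{absorbing} applies.
\end{proof}

\subsection{Fans and a lower bound}

Suppose $I$ is a set with distinguished subsets $P_j$, $j<\mu$. For a function $v$ on $I$, let $|v|$ be its pointwise absolute value, and put
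$$\|v\|=\sum_{i\in I}|v(i)|,\qquad \|v\|_j=\sum_{i\in P_j}|v(i)|.$$
The space $[0,\infty]^I$ has the product topology. It is compact and its addition is continuous.

\begin{definition}\label{fan}
Let $\mu$ be an infinite cardinal. A \textbf{$\mu$-fan} on $X$ consists of sets $I$ and $P_j$ as above, an open subgroup $H$ of $\fmx$, a family of homomorphisms $\Phi_\nu:H\ra\ell^1(I)$, and a set $\cL\subseteq[0,\infty]^I$ such that:
\begin{enumerate}
\item[(F1)] $\|\Phi_\nu(g)\|\leq|g|$ for all $\nu$ and $g$.
\item[(F2)] For each $j$, the seminorm $u\mapsto\sup_\nu\|\Phi_\nu(u)\|_j$ is continuous.
\item[(F3)] For each $j$ and $g\in H$, the seminorm $u\mapsto\sup\{\|\Phi_\nu(u)\|\mid\|\Phi_\nu(g)\|_j\neq0\}$ is continuous, where $\sup\emptyset=0$.
\item[(L1)] If $v+w\in\cL$, then $v\in\cL$ or $w\in\cL$.
\item[(L2)] Each point of $\cL$ has a neighborhood which meets $\{v\mid\|v\|_j\leq1\}$ for only finitely many $j$.
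\item[(L3)] For each Markov neighborhood $O\subseteq H$, the closure of the set of all $|\Phi_\nu(g)|$ with $g\in O$ meets $\cL$.
\end{enumerate}
\end{definition}

Condition (F3) lets us pass from a statement at the identity to a statement at an arbitrary element $g$: the homomorphisms which detect $g$ on $P_j$ are equicontinuous, and the others can be treated as they are at $e$. The sets $S_\alpha$ below are weighted versions of the Schreier families of Alspach and Argyros \cite{AA}.

\begin{theorem}\label{lower}
If $X$ has a $\mu$-fan, then $\lambda(X)\geq\mu^+$.
\end{theorem}
\begin{proof}
Fix $\beta<\mu^+$ and an injection $j:(\{-1\}\cup\beta)\times\N\ra\mu$. Write $kS$ for the set of sums of $k$ members of $S$. Define subsets of $[0,\infty]^I$ by $S_{-1}=\{v\mid\|v\|\leq1\}$ and
$$S_\alpha=\bigcup_{-1\leq\delta<\alpha}\ \bigcup_{k\in\N}\left\{v\in kS_\delta\mid\|v\|_{j(\delta,k)}\leq1\right\}\qquad(0\leq\alpha\leq\beta).$$
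By induction, each $S_\alpha$ consists of summable functions, contains $S_{-1}$, and is closed downward in the pointwise order.

We claim that $\overline{S_\alpha}\cap\cL=\emptyset$. The set $S_{-1}$ is closed and misses $\cL$ by (L2). If $\alpha\geq0$ and $v\in\overline{S_\alpha}\cap\cL$, then (L2) puts $v$ in $\overline{kS_\delta}$ for some $k$ and $\delta<\alpha$. By compactness, $\overline{kS_\delta}=k\overline{S_\delta}$. So $\overline{S_\delta}$ meets $\cL$ by (L1), and the claim follows by induction.

For $0\leq\alpha\leq\beta$, let $U_\alpha$ be the set of $g\in H$ for which there is $\eta\in(0,1]$ such that
$$|\Phi_\nu(g)|+w\in S_\alpha\quad\text{for all }\nu\text{ and all }w\geq0\text{ with }\|w\|\leq\eta.$$
Then $e\in U_\alpha$. By the claim and (L3), $U_\beta$ is not a Markov neighborhood. It therefore suffices to show that $U_\alpha\in\T_\alpha$, since this gives $\lambda(X)>\beta$.

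Put $Q_{-1,k}=\{u\in H\mid|u|\leq k\}$ and $Q_{\delta,k}=U_\delta^k$ for $\delta\geq0$. In both cases $u\in Q_{\delta,k}$ implies $|\Phi_\nu(u)|\in kS_\delta$. We show that for $g\in U_\alpha$, $-1\leq\delta<\alpha$ and $k\in\N$, there is a Markov neighborhood $O\subseteq H$ with
\begin{equation}\label{step}
g(O\cap Q_{\delta,k})\subseteq U_\alpha.
\end{equation}
Let $\eta$ witness $g\in U_\alpha$ and put $j=j(\delta,|g|+k+1)$. Let $O$ be the set where the seminorms of (F2) and (F3), for this $j$ and $g$, are less than $\eta/2$. Take $u\in O\cap Q_{\delta,k}$ and $w\geq0$ with $\|w\|\leq\eta/2$. Then
$$|\Phi_\nu(gu)|+w\leq v,\quad\text{where }v=|\Phi_\nu(g)|+|\Phi_\nu(u)|+w.$$
If $\|\Phi_\nu(g)\|_j\neq0$, the last two terms of $v$ have total norm at most $\eta$, so $v\in S_\alpha$. If $\|\Phi_\nu(g)\|_j=0$, then $\|v\|_j\leq1$ and $v\in(|g|+k+1)S_\delta$, so again $v\in S_\alpha$. This proves (\ref{step}).

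Suppose a word of length $m$ reduces to $g\in U_\alpha$, and take $O$ from (\ref{step}) with $\delta=-1$ and $k=2m+1$. All nearby words reduce to elements $gu$ with $u\in O$ and $|u|\leq2m$. Hence $U_\alpha\in\T_0$ for every $\alpha$. Now let $0\leq\delta<\alpha$ and assume that $U_\delta\in\T_\delta$. Take $O$ from (\ref{step}) with $k=2$, and an open Markov neighborhood $O'$ with $(O')^2\subseteq O$. Then $V=O'\cap U_\delta\in\nb_\delta$ and $gV^2\subseteq U_\alpha$. Lemma \ref{criterion} completes the induction.
\end{proof}

\subsection{Spaces which carry a fan}

Recall that $t$ is a $P$-point if every $G_\delta$-set containing $t$ is a neighborhood of $t$, and that a $P$-space consists of $P$-points. If $t$ is not a $P$-point, there is a continuous $f:X\ra[0,1]$ such that $f(t)=1$ and $f^{-1}(1)$ is not a neighborhood of $t$. We call $f$ a \textbf{test function at} $t$. It may be chosen to vanish outside any given neighborhood of $t$.

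\begin{definition}
The space $X$ is \textbf{exhaustible} if for each continuous pseudometric $d$ there is a continuous $\psi:X\ra[0,\infty)$ such that every set $\{\psi<k\}$ is totally bounded for $d$.
\end{definition}

\begin{proposition}\label{omegafan}
If $X$ is neither a $P$-space nor exhaustible, then $X$ has an $\omega$-fan, with $I=\N$ and $P_j=\{1,\dots,j\}$, which has the following property.
\begin{enumerate}
\item[$(*)$] For any Markov neighborhoods $O_1,O_2,\dots\subseteq H$ there are $j_1\leq j_2\leq\cdots$, with $j_1$ depending only on $O_1$, such that the following holds. For each $m$ there are an index $\nu$ and elements $u_k\in O_k$, $k\leq m$, with $\Phi_\nu(u_k)\geq0$ on $P_{j_m}$ and $\|\Phi_\nu(u_k)\|_{j_k}\geq\frac12$.
\end{enumerate}
In particular, $\lambda(X)\geq\omega_1$.
\end{proposition}
\begin{proof}
Let $\cL=\{v\mid\|v\|=\infty\}$, which satisfies (L1) and (L2). Property $(*)$ implies (L3). Indeed, choose the $O_k$ with $O_1\cdots O_m\subseteq O$ for all $m$. The functions $v_m=|\Phi_\nu(u_1\cdots u_m)|$ given by $(*)$ satisfy $\|v_m\|_{j_k}\geq k/2$ for $k\leq m$, so any cluster point of $(v_m)$ lies in $\cL$. It remains to arrange (F1)--(F3) and $(*)$.\\

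\noindent\textit{Case 1: Every continuous pseudometric is separable.}\\

Let $d$ witness that $X$ is not exhaustible. Every continuous pseudometric $d'$ has an open unit ball which is not totally bounded for $d$. Otherwise, with $(z'_k)$ dense for $d'$, the reciprocal of $\sum_k2^{-k}\max(0,1-d'(x,z'_k))$ would be a function $\psi$ as in the definition, because each of its sublevel sets lies in finitely many unit balls.

Let $(z_k)$ be dense for $d$. For $\nu\in\N$ and $i\geq0$, put $Z_\nu=\{z_1,\dots,z_\nu\}$ and
$$h_{i,\nu}(x)=\min\bigl(1,\max(0,\,i\,d(x,Z_\nu)-1)\bigr).$$
Let $H=F(X)$. Define $\Phi_\nu$ on generators by $\Phi_\nu(x)(i)=h_{i,\nu}(x)-h_{i-1,\nu}(x)$ for $i\leq\nu$ and $\Phi_\nu(x)(i)=0$ for $i>\nu$. These numbers are non-negative with sum at most $1$, which gives (F1). For fixed $i$, the map $x\mapsto(h_{i,\nu}(x))_\nu\in\ell^\infty$ is Lipschitz and so extends to a continuous homomorphism. This gives (F2). For fixed $g$ and $j$ and all large $\nu$, every letter of $g$ is within $1/j$ of $Z_\nu$, and then $\|\Phi_\nu(g)\|_j=0$. Each $\Phi_\nu$ is continuous, so (F3) holds.

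For $(*)$, the first paragraph provides $y_k$ such that $\{x\mid xy_k^{-1}\in O_k\}$ is not totally bounded for $d$. Choose increasing $j_k$ so that, for every $\nu$, this set contains a point at distance at least $2/j_k$ from $Z_\nu$. Given $m$, take $\nu\geq j_m$ with $d(y_k,Z_\nu)\leq1/j_m$ for $k\leq m$. Let $x_k$ be such a point for this $\nu$ and put $u_k=x_ky_k^{-1}$. Then $\Phi_\nu(y_k)$ vanishes on $P_{j_m}$ and $\|\Phi_\nu(x_k)\|_{j_k}=1$.\\

\noindent\textit{Case 2: Some continuous pseudometric is not separable.}\\

For a set $C$, let $A(C)$ be the group $\bigoplus_{c\in C}\mathbb{R}^{\N}$ with the topology given by the seminorms
$$p_b(a)=\sum_{c\in C}\ \sum_{i\leq b(c)}|a_{c,i}|,\qquad b:C\ra\N.$$
We first find a set $C$ of size $\aleph_1$, an open subgroup $H$, and a continuous homomorphism $\phi=(\phi_{c,i}):H\ra A(C)$ such that:
\begin{enumerate}
\item[(a)] $\sum_c\sup_i|\phi_{c,i}(g)|\leq|g|$ for all $g\in H$.
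\item[(b)] For each $c$ and each Markov neighborhood $O\subseteq H$, there are $u\in O$ and $i\in\N$ such that $\phi(u)$ lies in the summand $c$ and $\phi_{c,i}(u)\geq\frac12$.
\end{enumerate}
The space $X$ has an uncountable discrete family of non-empty open sets. Suppose that $\aleph_1$ of them, say $W_c$ for $c\in C$, contain points $t_c$ which are not $P$-points. Let $f_c$ be a test function at $t_c$ vanishing outside $W_c$. Take $H=F(X)$ and $\phi_{c,i}(x)=f_c(x)^i$. Discreteness of the family gives continuity and (a). For (b), take $u=t_cy^{-1}$ with $y\in W_c$ close to $t_c$ and $f_c(y)<1$, and take $i$ large.

Otherwise, $\aleph_1$ of the open sets consist of $P$-points. Each of them contains a non-empty zero set of $X$, which is then clopen. Hence there is a continuous surjection $p$ from $X$ onto a discrete space $C$ of size $\aleph_1$. Let $f$ be a test function at some point $t$. The discrete group $F(C)$ acts on $A(F(C))$ by translating the summands, and $A(F(C))\rtimes F(C)$ is a topological group. Send $x\in X$ to the pair consisting of the sequence $(f(x)^i)_i$, placed in the summand $e$, and $p(x)$. This map is continuous, so it extends continuously to $\fmx$. The open subgroup $H=\ker(F(X)\ra F(C))$ is mapped into $A(F(C))$. Let $\phi$ be this map followed by projection onto the summands indexed by $C\subseteq F(C)$. Each letter contributes to a single summand, which gives (a). For (b), take $u=s\,ty^{-1}s^{-1}$, where $p(s)=c$ and $y$ is close to $t$ with $p(y)=p(t)$ and $f(y)<1$.

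We now use a function on pairs from $C$, as in the proof that the square of the sequential fan with $\aleph_1$ spines is not a $k$-space (see \cite{Gru}). Identify $C$ with a subset of $\{0,1\}^{\N}$. For $c\neq c'$, let $\Delta(c,c')$ be the length of their common initial segment. Let $\nu$ range over the finite partial functions from $C$ to $\N$ such that $\nu(c')\leq\Delta(c,c')$ for all distinct $c,c'$ in the domain. Put
$$\Phi_\nu(g)(i)=\sum_{\nu(c)=i}\phi_{c,i}(g).$$
Then (a) gives (F1), and the seminorm in (F2) is at most $p_b\circ\phi$ with $b$ constantly $j$. For (F3), let $C_g$ be the finite set of summands in which $\phi(g)\neq0$. If $\|\Phi_\nu(g)\|_j\neq0$, then $\nu(c)\leq j$ for some $c\in C_g$. So $\nu$ is bounded by the function $b(c')=j+\sum_{c\in C_g\setminus\{c'\}}\Delta(c,c')$, and the seminorm in (F3) is at most $p_b\circ\phi$.

For $(*)$, choose uncountable sets $C\supseteq C_1\supseteq C_2\supseteq\cdots$ and integers $i_k$ such that (b) holds for $O_k$ with $i=i_k$ for every $c\in C_k$. Put $j_k=\max(i_1,\dots,i_k)$. Given $m$, take distinct $c_1,\dots,c_m\in C_m$ which agree in the first $j_m$ coordinates. Let $\nu(c_k)=i_k$, and let $u_k\in O_k$ be given by (b) for $c_k$. Then $\Phi_\nu(u_k)$ vanishes except at $i_k$, where it is at least $\frac12$.
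\end{proof}

\subsection{The values $\omega_1$ and $\mu^+$}

\begin{theorem}\label{metrizable}
Let $X$ be metrizable. If $X$ is discrete, or locally compact and separable, then $\lambda(X)=0$. Otherwise $\lambda(X)\geq\omega_1$, with equality when $X$ is $\sigma$-compact. In particular, $\lambda(\Q)=\omega_1$.
\end{theorem}
\begin{proof}
The first statement is clear for discrete spaces and follows from \cite{MMO} in the other case. For the lower bound, by Proposition \ref{omegafan}, it suffices to note that a metrizable $P$-space is discrete and to show that an exhaustible metrizable space is separable and locally compact. Separability is immediate. If $x$ has no compact neighborhood, choose for each $n$ an infinite closed discrete set within distance $1/n$ of $x$, and a continuous $f_n:X\ra\mathbb{R}$ which is unbounded on it. Then no neighborhood of $x$ is totally bounded for the pseudometric $\sum_n2^{-n}\min(1,|f_n(y)-f_n(z)|)$, so $X$ is not exhaustible.

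Suppose $X$ has metric $d$ and is the union of non-empty compact sets $K_1\subseteq K_2\subseteq\cdots$. Let $A_{n,k}$ consist of the elements $g(xy^{-1})^{\pm1}g^{-1}$, where $g$ is a word of length at most $n$ in letters from $K_n$, $x\in K_n$, and $d(x,y)<1/k$. Let $V\in\nb_0$. The words of this form with $y=x$ make up a compact subset of the open set $R^{-1}(V)$, so $A_{n,k}\subseteq V$ for some $k$. Proposition \ref{upper} applies to $\mathcal{A}_n=\{A_{n,k}\mid k\in\N\}$ and gives $\lambda(X)\leq\omega_1$.
\end{proof}

\begin{theorem}\label{large}
If $\mu$ is a strong limit cardinal of countable cofinality, there is a zero-dimensional paracompact space $X$ with $\lambda(X)=\mu^+$.
\end{theorem}
\begin{proof}
For $\mu=\omega$, take $\Q$. Otherwise let $\mu_1<\mu_2<\cdots$ be infinite cardinals with supremum $\mu$. Let $I_n$ be the set of triples $(n,a,s)$, where $a\subseteq\mu_n$ is finite and $s\in\N$, and let
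$$X_n=\{\infty_n\}\cup\{(i,\nu)\mid i=(n,a,s)\in I_n,\ \nu\in\N,\ \nu\geq s\}.$$
The points $(i,\nu)$ are isolated. A basic neighborhood of $\infty_n$ consists of $\infty_n$ and the points with $a\supseteq a_0$ and $s\geq s_0$, for given $a_0$ and $s_0$. Each $X_n$ is a Hausdorff space with one non-isolated point, so the disjoint union $X=\coprod_nX_n$ is zero-dimensional and paracompact.

Let $\mathcal{A}_n$ consist of the sets $V\cap F(X_1\sqcup\dots\sqcup X_n)$ with $V\in\nb_0$ symmetric. It has at most $2^{\mu_n}<\mu$ members, and Proposition \ref{upper} gives $\lambda(X)\leq\mu^+$.

By Theorem \ref{lower}, it remains to find a $\mu$-fan. Let $I=\bigcup_nI_n$ and $H=F(X)$. For $j<\mu$, let $n(j)$ be the least $n$ with $j<\mu_n$, and put
$$P_j=\{(n,a,s)\in I\mid s\leq n(j)\text{ or }j\in\mu_n\setminus a\}.$$
For $\nu\in\N$, let $\Phi_\nu$ send each generator $(i,\nu)$ to the unit vector $\mathbf{1}_i$, and all other generators to $0$. Clearly (F1) holds. The points $(i,\nu)$ with $i\in P_j$ miss a neighborhood of each $\infty_n$. So the map $X\ra\ell^1(X)$ sending each of them to its own unit vector, and all other points to $0$, is continuous. The norm of its extension to $\fmx$ dominates the seminorm in (F2). Each $\Phi_\nu$ vanishes near every $\infty_n$ and is therefore continuous. Since $\Phi_\nu(g)\neq0$ for only finitely many $\nu$, (F3) follows.

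Let $\cL$ consist of the functions which have infinite sum over $I_n$ for infinitely many $n$. Then (L1) holds. Let $v\in\cL$. Take a finite set $E\subseteq I$ over which $v$ has sum greater than $1$, and let $s_0$ be the largest third coordinate in $E$. Take $n\geq s_0$ and a finite set $E'\subseteq I_n$ over which $v$ has sum greater than $1$. Both inequalities persist on a neighborhood of $v$. If $n(j)\geq s_0$, then $E\subseteq P_j$. If $n(j)<s_0$, then $j<\mu_n$, and $E'\subseteq P_j$ unless $j$ belongs to one of the finitely many finite sets $a$ occurring in $E'$. This proves (L2).

Finally, let $O$ be a Markov neighborhood and choose $O_k$ with $O_1\cdots O_m\subseteq O$ for all $m$. Let $(n_k)$ list each positive integer infinitely often. There is $i_k\in I_{n_k}$ such that $(i_k,\nu)\infty_{n_k}^{-1}\in O_k$ whenever the point $(i_k,\nu)$ is defined. For large $\nu$, the product of the first $m$ of these elements lies in $O$, and $\Phi_\nu$ sends it to $\sum_{k\leq m}\mathbf{1}_{i_k}$. These sums converge to a member of $\cL$, which proves (L3).
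\end{proof}

\section{Ordinals Omitted by Mal'cev's Chain}

\subsection{When is $\lambda(X)$ countable?}

By Proposition \ref{omegafan}, $\lambda(X)$ can be countable only if $X$ is a $P$-space or is exhaustible. We prove the converse for a class containing all paracompact spaces. The space $X$ is \textbf{divisible} if every neighborhood of the diagonal in $X^2$ contains a set $\{d<1\}$ for some continuous pseudometric $d$.

\begin{lemma}\label{pspace}
If $X$ is a $P$-space, then $\lambda(X)\leq\omega$.
\end{lemma}
\begin{proof}
Finite products, disjoint unions and quotients preserve the property that $G_\delta$-sets are open, so $\frx$ has it. Given $U\in\nb_\omega$, choose symmetric $V_n\in\nb_0$ with $V_n^n\subseteq U$. Then $\bigcap_nV_n$ generates a $\T_0$-open subgroup contained in $U$. The $\T_0$-open subgroups form a base at $e$ for a group topology coarser than $\T_0$, so they are Markov neighborhoods.
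\end{proof}

\begin{proposition}\label{short}
If $X$ is divisible and exhaustible, then $\lambda(X)\leq\omega+1$.
\end{proposition}
\begin{proof}
Fix $V\in\nb_\omega$. By Lemma \ref{criterion}, it suffices to show that $V^2$ is a Markov neighborhood. We approximate a small element by words in finite alphabets and distribute the successive corrections alternately between two factors.\\

\noindent\textit{Step 1: A countable alphabet}\\

For $g\in V$ and $\ell\in\N$, choose a symmetric $V_{g,\ell}\in\nb_0$ with $V_{g,\ell}^{2\ell}\,g\subseteq V$. For $b\in F(X)$, divisibility gives a continuous pseudometric $d_{g,\ell,b}$ such that
$$d_{g,\ell,b}(x,y)<1\quad\text{implies}\quad bx^{\epsilon}y^{-\epsilon}b^{-1}\in V_{g,\ell}\ \text{ for }\epsilon=\pm1.$$
There are a continuous pseudometric $d$ and a countable $d$-dense set $D\subseteq X$ such that $d$ is uniformly finer than every $d_{g,\ell,b}$ with $g,b\in F(D)$. To see this, start with $D^0=\emptyset$. Given a countable $D^n$, let $d^n\leq1$ be uniformly finer than the countably many $d_{g,\ell,b}$ with $g,b\in F(D^n)$. All continuous pseudometrics on $X$ are separable, so there is a countable $D^{n+1}\supseteq D^n$ which is dense for $d^0+\dots+d^n$. Take $D=\bigcup_nD^n$ and $d=\sum_n2^{-n}d^n$. Let $Z$ be the completion of the metric quotient of $(X,d)$. We measure distances between points of $X$ and $Z$ using $d$.\\

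\noindent\textit{Step 2: Nearby words}\\

For compact $K\subseteq Z$, let $B(K,\ell,\eta)$ be the set of elements $R(\mathbf{x})R(\mathbf{y})^{-1}$, where $\mathbf{x},\mathbf{y}$ are words with the same sign pattern, of length at most $\ell$, and for each $i$ some point of $K$ is within $\eta$ of both $x_i$ and $y_i$. We claim that for $g\in V\cap F(D)$ and any $K$ and $\ell$, there is $\eta>0$ with
\begin{equation}\label{nearby}
B(K,\ell,\eta)\,g\subseteq V.
\end{equation}
Fix a sign pattern of length $m\leq\ell$ and a point $z\in Z^m$. Put $b_0=e$. Recursively choose $r_i>0$ such that $d<2r_i$ implies $d_{g,\ell,b_{i-1}}<1$, choose $a_i\in D$ with $d(a_i,z_i)<r_i$, and put $b_i=b_{i-1}a_i^{\epsilon_i}$. If $d(x_i,z_i)<r_i$ for all $i$, then
$$R(\mathbf{x})=\prod_{i=1}^m\left(b_{i-1}x_i^{\epsilon_i}a_i^{-\epsilon_i}b_{i-1}^{-1}\right)\cdot b_m\in V_{g,\ell}^{\ell}\,b_m.$$
So any two words in this box about $z$ satisfy $R(\mathbf{x})R(\mathbf{y})^{-1}g\in V$. By compactness there is $\eta$ such that the $\eta$-box about each point of $K^m$ lies in one of these boxes. There are finitely many sign patterns to consider, and (\ref{nearby}) follows.\\

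\noindent\textit{Step 3: An absorbing sequence}\\

Since $X$ is exhaustible, it is the union of non-empty open sets $X_1\subseteq X_2\subseteq\cdots$ which are totally bounded for $d$. Put $\ell_k=2k(k+1)(2k+1)$. We choose numbers $\eta_1>\eta_2>\dots>0$ and functions $\rho_k:X_k\ra D$ with finite range, not necessarily continuous. Write $D_k=\bigcup_{1\leq j\leq k}\rho_j(X_j)$.

Suppose the $\rho_j$ with $j\leq k-2$ have been chosen. Let $K_k$ be the closure of the image of $X_k\cup D_{k-2}$ in $Z$, which is compact. Choose $\eta_k$ so that (\ref{nearby}) holds for $B_k=B(K_k,\ell_k,\eta_k)$ and for each of the finitely many $g\in V\cap F(D_{k-2})$ with $|g|\leq\ell_k$. Then, if $k\geq2$, choose $\rho_{k-1}$ so that it moves each point by less than $\eta_k/2$.

Let $A_n$ consist of the elements $gxy^{-1}g^{-1}$, where $g$ is a word of length at most $n$ in letters from $X_n$, and $x,y\in X_n$ satisfy $d(x,y)<\eta_n/2$. The sequence $(A_n)$ is absorbing. By Lemma \ref{absorbing}, it remains to prove that $[A_n]\subseteq V^2$.\\

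\noindent\textit{Step 4: Two alternating products}\\

Let $w$ be a product, in some order, of one factor from each of $A_1,\dots,A_m$, and spell each factor as above. For $k\leq m$, obtain $w_k$ by deleting the factors from the $A_n$ with $n>k$ and applying $\rho_k$ to every remaining letter. Thus $w_0=e$, and $w_k$ is spelled with at most $2k(k+1)$ letters. Put $w_{m+1}=w$ and $c_k=w_kw_{k-1}^{-1}$.

For $k\leq m$, let $gxy^{-1}g^{-1}$ be the factor from $A_k$. Insert the trivial word $\rho_k(g)\rho_k(x)\rho_k(x)^{-1}\rho_k(g)^{-1}$ in its place in the spelling of $w_{k-1}$. Now $w_k$ and $w_{k-1}$ have spellings with the same sign pattern, in which corresponding letters are within $\eta_k$ of a common point of $X_k$. For $k=m+1$ this holds without any insertion. Hence $c_k\in B_k$ for $1\leq k\leq m+1$.

Put $p_0=q_0=e$ and
$$(p_k,q_k)=\begin{cases}(c_kp_{k-1},\ q_{k-1})&\text{if $k$ is odd,}\\ (p_{k-1},\ p_{k-1}^{-1}c_kp_{k-1}q_{k-1})&\text{if $k$ is even.}\end{cases}$$
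Then $p_kq_k=w_k$. For $k\leq m$, the elements $p_k$ and $q_k=p_k^{-1}w_k$ lie in $F(D_k)$, with $|p_k|\leq4k^2(k+1)$ and $|q_k|\leq\ell_k$. Every letter of $p_{k-1}$ is within $\eta_k$ of $K_k$. Prefixing $p_{k-1}^{-1}$ to the two spellings above therefore shows that $p_{k-1}^{-1}c_kp_{k-1}\in B_k$.

At step $k$, then, one of the two coordinates is multiplied on the left by an element of $B_k$. This coordinate did not change at step $k-1$, so it lies in $F(D_{k-2})$ and has length at most $\ell_k$. By induction and the choice of $\eta_k$, all $p_k$ and $q_k$ lie in $V$. Hence $w=p_{m+1}q_{m+1}\in V^2$.
\end{proof}

Propositions \ref{omegafan} and \ref{short} and Lemma \ref{pspace} combine to give the following dichotomy.

\begin{theorem}\label{gap}
Let $X$ be paracompact or, more generally, divisible. If $X$ is a $P$-space or is exhaustible, then $\lambda(X)\leq\omega+1$. Otherwise $\lambda(X)\geq\omega_1$.
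\end{theorem}

\subsection{Limit ordinals of countable cofinality}

We return to arbitrary Tychonoff spaces. A net of words can converge in $\fmx$ although its letters do not converge in $X$. The next lemma forces a letter to converge by recording a conjugate formed with it.

\begin{lemma}\label{pin}
Let $(z_i)$ be a net in $X$. If $u_i\ra u\neq e$ and $z_iu_iz_i^{-1}\ra w$ in $\fmx$, then $w\neq e$ and a subnet of $(z_i)$ converges in $X$.
\end{lemma}
\begin{proof}
A subnet converges to some $z\in\beta X$. Taking limits in the Hausdorff group $F_M(\beta X)$ gives $w=zuz^{-1}\neq e$. If $z\notin X$, the reduced word of $zuz^{-1}$ contains $z$, contrary to $w\in F(X)$.
\end{proof}

To use the lemma, we need elements $u$ which can be taken arbitrarily small but cannot tend to $e$ along the nets that concern us.

\begin{definition}
A \textbf{trap} for $X$ is a sequence of sets $\Gamma_n\subseteq G_0\times G_0$, $n\in\N$, such that:
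\begin{enumerate}
\item[(T1)] The closure of each $\Gamma_n$ misses $G_0\times\{e\}$.
\item[(T2)] For each Markov neighborhood $O$ there is an $n$ such that $\Gamma_n$ meets $O\times O'$ for every Markov neighborhood $O'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{trapexists}
Suppose $X$ is not a $P$-space. If $X$ is not exhaustible, or is not divisible, then $X$ has a trap.
\end{lemma}
\begin{proof}
Suppose first that $X$ is not exhaustible, and take the fan of Proposition \ref{omegafan}. Let $\Gamma_n$ consist of the pairs $(h,u)$ of elements of $H\cap G_0$ such that $\|\Phi_\nu(h)\|_n\geq\frac12$ and $\|\Phi_\nu(u)\|\geq\frac12$ for some $\nu$. Property $(*)$ with $m=2$ gives (T2). Since $H$ is closed, it suffices to check (T1) at $(g,e)$ with $g\in H$. If $(h,u)\in\Gamma_n$ and $h$ is close enough to $g$, then (F2) shows that the witness $\nu$ satisfies $\|\Phi_\nu(g)\|_n\neq0$. By (F3), $u$ then lies outside a fixed Markov neighborhood.

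Now suppose that $W$ is an open neighborhood of the diagonal which contains no set $\{d<1\}$. We claim that every continuous pseudometric $d$ has an open unit ball $Q$ such that $Q^2\setminus W$ meets $\{d'<1\}$ for every continuous pseudometric $d'$. If not, each unit ball $Q$ has a continuous pseudometric $d_Q$ with $Q^2\cap\{d_Q<1\}\subseteq W$. Refine the cover by unit balls to a locally finite cozero cover. Intersect each member, contained in $Q$ say, with the members of a locally finite cozero cover of $X$ by sets of $d_Q$-diameter less than $1$. The result is a locally finite cozero cover by sets $P$ with $P^2\subseteq W$. Such a cover is normal, that is, it is refined by the unit balls of a continuous pseudometric. This contradicts the choice of $W$ and proves the claim.

Let $f$ be a test function at a point $t$, and take $\pi_1,\pi_2,\pi_3$ from Lemma \ref{coordinates}. Let $\Gamma_n$ consist of the pairs $(h,xy^{-1})$ with $h\in G_0$ and $(x,y)\notin W$ such that
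$$\pi_1(h)=s,\qquad\pi_2(h)=xsx^{-1},\qquad\pi_3(h)=ysy^{-1}$$
for some $s=tv^{-1}$, where $v\in X$ and $f(v)\leq1-\frac1n$.

Suppose $h$ converges along a net in $\Gamma_n$. Then $s$ converges. Its limit is not $e$, because the homomorphism $\fmx\ra\mathbb{R}$ extending $f$ is at least $\frac1n$ at $s$. By Lemma \ref{pin}, along a subnet $(x,y)$ converges to a point $(x_0,y_0)$ of $X^2\setminus W$. So $xy^{-1}\ra x_0y_0^{-1}\neq e$, which proves (T1).

Given $O$, take $O_1,O_2,O_3$ from Lemma \ref{coordinates} and a symmetric Markov neighborhood $U$ with $U^3\subseteq O_2\cap O_3$. Choose $d$ such that $d(x,y)<1$ implies $xy^{-1}\in U$, and let $Q$ be the ball given by the claim, with center $z$. Choose $v$ with $f(v)<1$ so close to $t$ that $s=tv^{-1}$ satisfies $s\in O_1$ and $zsz^{-1}\in U$. Fix $n$ with $f(v)\leq1-\frac1n$. For $x\in Q$ we have
$$xsx^{-1}=(xz^{-1})(zsz^{-1})(zx^{-1})\in O_2\cap O_3.$$
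Hence for every $(x,y)\in Q^2\setminus W$ there is $h\in O$ with $(h,xy^{-1})\in\Gamma_n$. By the choice of $Q$, the element $xy^{-1}$ can be taken in any Markov neighborhood. This proves (T2).
\end{proof}

\begin{proposition}\label{trap}
If $X$ has a trap, then $\lambda(X)$ does not have cofinality $\omega$.
\end{proposition}
\begin{proof}
Suppose $\lambda(X)$ is the supremum of $\alpha_1<\alpha_2<\cdots$. For each $k$, choose $U_k\in\nb_{\alpha_k}$ which is not a Markov neighborhood. Apply Lemma \ref{coordinates} to the index set $\{\mathsf{h},\mathsf{u}\}\sqcup\N\sqcup\N^2$. Let $C_n$ be the set of $g\in G_0$ such that $(\pi_{\mathsf h}(g),\pi_{\mathsf u}(g))\in\Gamma_n$ and, for every $k\leq n$:
\begin{enumerate}
\item $\pi_k(g)\notin U_k$.
\item If $z_1^{\epsilon_1}\cdots z_r^{\epsilon_r}$ is the reduced word of $\pi_k(g)$, then $\pi_{(k,l)}(g)=z_l\,\pi_{\mathsf u}(g)\,z_l^{-1}$ for all $l\leq r$.
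\end{enumerate}
Put $C=\bigcup_n\overline{C_n}$, with closures taken in $\fmx$. We show that $C$ is closed, that $e\notin C$, and that $e\in\overline{C}$, which is absurd.\\

\noindent\textit{Step 1: If $g\in\overline{C_n}$ and $k\leq n$, then $\pi_k(g)\notin U_k$.}\\

Let $g_i\ra g$ with $g_i\in C_n$. By (T1), $\pi_{\mathsf u}(g_i)\ra\pi_{\mathsf u}(g)\neq e$. Choose $l$ with $\pi_{(k,l)}(g)=e$. If $|\pi_k(g_i)|\geq l$ along a subnet, then condition 2.\ and Lemma \ref{pin} would give $\pi_{(k,l)}(g)\neq e$. So the lengths are eventually less than $l$, and we may assume that the reduced words of the $\pi_k(g_i)$ have a common sign pattern. Applying Lemma \ref{pin} to each position, we may assume that all their letters converge in $X$. Then $\pi_k(g_i)$ converges in $\T_0$ to some element $c$, and $c\notin U_k$ because $U_k\in\T_0$. The net also converges to $c$ in the Hausdorff group $\fmx$, so $c=\pi_k(g)$. Taking $k=1$ shows that $e\notin C$.\\

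\noindent\textit{Step 2: $C$ is closed.}\\

Fix $m$, and let $g\in G_0\setminus C$. Choose $k\geq m$ with $\pi_k(g)=e$. The set
$$\pi_k^{-1}(U_k)\setminus\bigcup_{n<k}\overline{C_n}$$
contains $g$ and is open in $\T_{\alpha_k}\subseteq\T_{\alpha_m}$. By Step 1, it misses $C$. Since $G_0$ is closed, $C$ is closed in every $\T_{\alpha_m}$. It is therefore closed in their intersection, which is the topology of $\fmx$.\\

\noindent\textit{Step 3: $e\in\overline{C}$.}\\

Let $O$ be a Markov neighborhood, and take the $O_a$ from Lemma \ref{coordinates}. Let $n$ be given by (T2) for $O_{\mathsf h}$. For $k\leq n$, choose $c_k\in O_k\setminus U_k$, and let $z_{k,l}$, $l\leq|c_k|$, be the letters of its reduced word. There are finitely many of these letters. So (T2) provides $(h,u)\in\Gamma_n$ with $h\in O_{\mathsf h}$, $u\in O_{\mathsf u}$ and $z_{k,l}uz_{k,l}^{-1}\in O_{(k,l)}$ for all of them. By Lemma \ref{coordinates}, some $g\in O$ has the coordinates $h$, $u$, $c_k$ and $z_{k,l}uz_{k,l}^{-1}$. This $g$ lies in $C_n$.
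\end{proof}

\begin{theorem}\label{cofinality}
If $X$ is a Tychonoff space and $\lambda(X)$ has cofinality $\omega$, then $\lambda(X)=\omega$.
\end{theorem}
\begin{proof}
Otherwise $\lambda(X)>\omega+1$. By Lemma \ref{pspace} and Proposition \ref{short}, $X$ is not a $P$-space, and it fails to be exhaustible or fails to be divisible. By Lemma \ref{trapexists} it has a trap, which contradicts Proposition \ref{trap}.
\end{proof}

For example, none of $\omega\cdot2$, $\omega^\omega$, $\omega_1+\omega$ and $\beth_\omega$ is a value, while $\omega_1$ and $\beth_\omega^+$ are values.

\subsection{Conclusions}

Theorems \ref{large} and \ref{cofinality} show that the values of $\lambda$ and the ordinals it omits both form proper classes. The computations also apply to fundamental groups. In \cite{Br2}, Mal'cev's chain is used to turn $\pi_1^{top}$ into a topological group. For totally path disconnected $X$, the topological fundamental groups of $\sus$ and of the weak suspension $w\sus$ are isomorphic to $\frx$ \cite{Br1}. By Theorem \ref{large}, the number of steps needed is therefore unbounded. By Theorem \ref{metrizable}, it is exactly $\omega_1$ for the planar set $w\Sigma((\Q\cap[0,1])_+)$, a countable union of circles with a common point of tangency.\\

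We have not determined which successor ordinals occur, whether $\omega$ occurs, or which ordinals of uncountable cofinality occur apart from those in Theorem \ref{large}. Two particular cases mark the limits of the arguments given here.\\

\noindent\textbf{Question 1:} Is there a Tychonoff space with $\omega+1<\lambda(X)<\omega_1$?\\

Such a space would be exhaustible and not divisible, and $\lambda(X)$ would be a successor ordinal.\\

\noindent\textbf{Question 2:} What is $\lambda(X)$ for the space of irrational numbers?\\

Theorem \ref{metrizable} gives $\lambda(X)\geq\omega_1$, but its upper bound uses $\sigma$-compactness.

\end{document}
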